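# A sharp compactness criterion for nonmonotone fast reaction and forward–backward diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the nonlinearities $F$ for which the diffusing component is strongly compact, for all bounded data, in the nonmonotone fast reaction limit and in the pseudoparabolic regularization of $u_t=\Delta F(u)$. The number of inverse branches is arbitrary. For the cubic $u^3-u$ in the second problem, and for piecewise affine $F$ in both, we show that compactness can fail for a single fixed $C^{2+\gamma}$ initial datum.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be a smooth bounded domain, $Q=(0,T)\times\Omega$ and $\kappa\in\{0,1\}$. We study
$$
\varepsilon u_t=v-F(u),\qquad (u+\kappa v)_t=\Delta v,\qquad \partial_nv|_{\partial\Omega}=0. \tag{1}
$$
For $\kappa=1$ this is the fast reaction system of [PS], with data $u(0),v(0)$. For $\kappa=0$ it is the regularized forward–backward equation of [NP, Pl], with datum $u(0)$.

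A bounded open interval $J$ is *regular* if $F^{-1}(J)$ is a finite union of disjoint open intervals, each mapped $C^1$-diffeomorphically onto $J$. We denote the inverse branches by $S_1<\dots<S_N$. Throughout we assume:

**(H)** $F:\mathbb R\to\mathbb R$ is locally Lipschitz, $F(\pm\infty)=\pm\infty$, and every open interval contains a regular interval.

By Sard's theorem, the last condition is automatic if $F$ is $C^1$ off a finite set. The branches are alternately increasing and decreasing, and the first and last are increasing.

We call $F$ *N-shaped* if it is strictly increasing on $(-\infty,b_-]$ and $[b_+,\infty)$, strictly decreasing on $[b_-,b_+]$, and $(f_-,f_+):=(F(b_+),F(b_-))$ is regular.

We say that *compactness holds* if, whenever $\varepsilon_n\to0$ and the data are uniformly bounded, $(v_n)$ is precompact in $L^2(Q)$.

### Previous results

The following results concern N-shaped $F$.

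* Plotnikov [Pl] proved strong convergence for $\kappa=0$ when $S_1',S_2',S_3'$ are linearly independent on every subinterval. This condition goes back to Andrews and Ball [AB].
* Perthame and Skrzeczkowski [PS] for $\kappa=1$, and Skrzeczkowski [S] for both systems, require only that $\sum a_i(S_i'+\kappa)=0$ on an interval implies $\sum a_i=0$. Relaxing this condition is posed as an open problem in [PS].
* Skrzeczkowski [S, Theorem 1] obtained a pointwise identity for the Young measure. For $\kappa=1$ he deduced convergence when $S_2'+1>0$ and $S_1'\not\equiv S_3'$ [S, Theorem 4].

These are sufficient conditions only. For $\kappa=0$ they cover neither $u^3-u$ nor any piecewise affine N-shaped $F$.

For the related long-time problem $u_t=-F(u)+\int F(u)$, Ball and Şengül [BS] weakened the nondegeneracy condition. Park and Pego [PP] constructed nonconvergent solutions that drift along a curve of equilibria of constant mass.

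### New results

**Definition.** A regular interval $J$ is *resonant* if there are $p_i\ge0$ with $\sum p_i=1$ such that $\sum_ip_iS_i(r)+\kappa r$ is constant on $J$.

**Theorem A.** *Under* (H), *compactness holds if and only if there is no resonant interval. More precisely:*

(i) *Let $\varepsilon_n\to0$, let the data be uniformly bounded, and let $v_n$ generate the Young measure $\nu$. For a.e. $(t,x)$, every open interval in the convex hull of $\operatorname{supp}\nu_{t,x}$ contains a resonant interval. If there is no resonant interval, then $v_n$ and $F(u_n)$ converge in $L^2(Q)$ to some $v$, and any Young measure of $u_n$ is carried by $F^{-1}(v(t,x))$.*

(ii) *If $J$ is resonant and $g\in C([0,T];J)$, there are $\varepsilon_n\to0$ and solutions with $v_n(t,x)\to g(t)$ uniformly. Their data are bounded in terms of $F$ and $J$ only.*

In (ii) the data depend on $n$. The next theorem keeps them fixed and in the regularity class of [PS, S].

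Fix $\gamma\in(0,1)$. Let $\mathcal X$ be the closure in $C^{2+\gamma}(\overline\Omega)$ of the smooth functions with zero normal derivative. Write $v^\varepsilon[u_0]$ for the solution with $u(0)=u_0$ and, if $\kappa=1$, $v(0)=F(u_0)$. Averages over a set $A$ are denoted by $\langle\cdot\rangle_A$.

**Theorem B.** *Let $F$ be N-shaped, and consider either of the following cases.*

(a) *$F$ is affine on each interval of monotonicity, with middle slope $-a$, and $\kappa a<1$. Put $\tau=0$, $J_*=(f_-,f_+)$ and $\mathcal B=\{u_0\in\mathcal X:b_-<u_0<b_+\text{ on }\overline\Omega\}$.*

(b) *$\kappa=0$, $F\in C^\infty$ and $S_1+S_2+S_3\equiv3m$ on $(f_-,f_+)$; for example $F(u)=u^3-u$ and $m=0$. Let $\tau\in(0,T)$, let $J_*$ be a sufficiently small open interval about $F(m)$, and for sufficiently small $\delta>0$ put*
$$\mathcal B=\{u_0\in\mathcal X:\langle u_0\rangle_\Omega=m,\ \|u_0-m\|_{C^{2+\gamma}}<\delta\}.$$

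*Then every $u_0$ in a dense $G_\delta$ subset of $\mathcal B$ has the following property. For every measurable $g:(\tau,T)\to\overline{J_*}$ there are $\varepsilon_n\to0$ with*
$$v^{\varepsilon_n}[u_0]\to g\quad\text{in }L^2((\tau,T)\times\Omega).$$
*In particular, for some $\varepsilon_n\to0$, the sequence $v^{\varepsilon_n}[u_0]$ has no convergent subsequence in $L^2(Q)$.*

**Corollary C.**

1. *For $\kappa=1$, compactness holds for every polynomial of odd degree with positive leading coefficient.*
2. *For $\kappa=1$, compactness holds if $F'<-1$ wherever $F'$ exists and is negative.*
3. *Let $\kappa=0$ and let $F$ be real-analytic and N-shaped, with $F'\ne0$ off $b_\pm$. If $S_1+S_2+S_3$ is not constant, compactness holds. If it is constant, compactness fails for a fixed $C^{2+\gamma}$ datum.*

We do not claim a fixed-data counterexample for every resonant $F$. For instance, the borderline $\kappa=a=1$ is covered by Theorem A(ii) but not by Theorem B.

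**Methods.** Section 2 uses Plotnikov's entropies and the disintegration idea of [S]. The new step is a descent through parabolic scales, which handles Young measures concentrated on exceptional values of $F$. Section 3 steers $v$ by releasing small amounts of an unstable phase, a mechanism taken from [PP]. We implement it in the PDE using barriers, solving the unstable trajectories backward in time as in the Lyapunov–Perron method. Section 4 adds smoothing estimates and a Baire argument.

## 2. Proof of Theorem A(i)

For bounded data, (1) has a unique bounded solution, which depends continuously on the data for fixed $\varepsilon$; cf. [NP, PS]. The bounds are independent of $\varepsilon$. Indeed, by the maximum principle, $[s_-,s_+]\times[F(s_-),F(s_+)]$ is invariant whenever $F(s_-)\le F\le F(s_+)$ on $[s_-,s_+]$.

For $\phi\in C^1$ put $E_\phi(u,v)=\int_0^u\phi(F(s))\,ds+\kappa\int_0^v\phi$. Then
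$$
\partial_tE_\phi=\operatorname{div}(\phi(v)\nabla v)-\phi'(v)|\nabla v|^2-\big(\phi(v)-\phi(F(u))\big)u_t. \tag{2}
$$
The last two terms are bounded by $C_\phi\mathcal D$, where $\mathcal D=|\nabla v|^2+\varepsilon u_t^2$. Taking $\phi(r)=r$ gives
$$
\iint_Q\mathcal D\le C,\qquad \|v-F(u)\|_{L^2(Q)}^2\le C\varepsilon. \tag{3}
$$

Call a regular interval $J$ *rigid* if every linear relation among $1,S_1',\dots,S_N'$ that holds on some open subinterval holds on all of $J$. Every regular interval contains a rigid one: choose a subinterval on which the span of these functions has minimal dimension. Subintervals of rigid intervals are rigid.

Fix a rigid, nonresonant $J$. Let $\chi$ be continuous, equal to $0$ to the left of $J$, equal to $1$ to its right, and affine on $J$.

**Lemma 1.** *Let $\mu$ be a compactly supported probability measure, $\nu=F_\#\mu$, and $e_\phi(s)=E_\phi(s,F(s))$. Suppose that*
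$$\int e_\phi\,(\psi\circ F)\,d\mu=\int e_\phi\,d\mu\int\psi\,d\nu\qquad\text{for all }\phi,\psi\in C^1.$$
*Then $\nu$ is a Dirac mass or $\nu(J)=0$.*

*Proof.* Disintegrate $\mu=\int\mu_r\,d\nu(r)$, with $\mu_r$ carried by $F^{-1}(r)$. Using a countable dense family of $\phi$, we find a set of full $\nu$-measure on which $r\mapsto\int e_\phi\,d\mu_r$ is constant for every $\phi$.

If the conclusion fails, this set contains some $r\in J$ and some $r'\neq r$. Write $\mu_r=\sum p_i\delta_{S_i(r)}$ and $H(s)=(\mu_r-\mu_{r'})((s,\infty))$. Then
$$\int\phi(F(s))H(s)\,ds+\kappa\int_{r'}^r\phi=0.$$
Taking $\phi$ supported in $J$ gives, for a.e. $y\in J$,
$$\sum_i|S_i'(y)|\,H(S_i(y))+\kappa(\mathbf 1_{y<r}-\mathbf 1_{y<r'})=0.$$

The coefficient $H(S_i(y))$ equals a constant $H_i^-$ just to the left of $r$ and a constant $H_i^+$ just to the right. Moreover $H_i^--H_i^+=p_i\operatorname{sgn}S_i'$. By rigidity, both one-sided relations hold on all of $J$. Their difference is $\sum p_iS_i'+\kappa=0$, so $J$ is resonant, a contradiction. ∎

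For a function $g$ on an interval $I$, put $G=\chi(g)$ and
$$\operatorname{Var}_I=\langle G^2\rangle_I-\langle G\rangle_I^2,\qquad \Pi_I=\langle G(1-G)\rangle_I.$$
The sum $\operatorname{Var}_I+\Pi_I=\langle G\rangle_I(1-\langle G\rangle_I)$ depends only on the mean of $G$.

**Lemma 2.** *Given $M,\sigma>0$, there is $\eta>0$ with the following property. Let $(u,v)$ solve the two differential equations in* (1) *on $I\times B_1$, where $I=(0,1)$ and $\varepsilon\le1$. Let $g=g(t)$, and suppose that $|u|,|v|,|g|\le M$ and*
$$\iint_{I\times B_1}\big(\mathcal D+|v-g|^2\big)\le\eta.$$
*Then $\min(\operatorname{Var}_I,\Pi_I)\le\sigma$. If $\varepsilon\ge1/2$, then $\operatorname{Var}_I\le\sigma$.*

*Proof.* Suppose there is a sequence of counterexamples with $\eta_n\to0$. Then $v_n-F(u_n)\to0$ and $v_n-g_n\to0$ in $L^2$.

Fix $0\le\zeta\in C_c^\infty(B_1)$ with integral $1$. Along a subsequence, the laws of $u_n$ under $\zeta\,dx\,dt$ converge to some $\mu$, and the laws of $g_n$ converge to $\nu=F_\#\mu$.

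By (2), the total variation of $t\mapsto\int\zeta E_\phi(u_n,v_n)\,dx$ tends to zero. Multiplying this function by $\psi(g_n(t))$ and integrating gives, in the limit, the hypothesis of Lemma 1. Hence $\operatorname{Var}_I\to0$ or $\Pi_I\to0$.

If $\varepsilon_n\ge1/2$, then $\partial_tu_n\to0$ in $L^2$. So $F(u_n)$, and hence $g_n(t)$, is within $o(1)$ in $L^2$ of a function of $x$ alone. Averaging in $x$ gives $\operatorname{Var}_I\to0$. In both cases we have a contradiction. ∎

**Proposition 3.** *Under the hypotheses of Theorem A(i), $\chi(v_n)$ is precompact in $L^2(Q)$.*

*Proof.* Fix $\sigma>0$. Partition $(0,T)$ into intervals of equal length $h$, and consider a solution with $\varepsilon\le h$. For an interval $I_0$ of the partition, put $D(x)=\int_{I_0}\mathcal D\,dt$, extended by zero outside $\Omega$.

For a small $\eta'>0$, call $x_0\in\Omega$ *good for $I_0$* if:

* $\operatorname{dist}(x_0,\partial\Omega)>\sqrt h$;
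* the Hardy–Littlewood maximal function of $D$ at $x_0$ is at most $\eta'$;
* $x_0$ is a Lebesgue point of $x\mapsto v(\cdot,x)\in L^2(I_0)$.

By the weak $(1,1)$ inequality and (3), the set of $(t,x)$ such that $x$ is not good for the interval containing $t$ has measure at most $C(h/\eta'+\sqrt h)$.

Let $x_0$ be good and $g=v(\cdot,x_0)$. Apply Poincaré's inequality on the balls $B_{2^{-k}r}(x_0)$ and sum over $k$. For $r\le\sqrt h$ this gives
$$\Big\langle\int_{I_0}|v-g|^2dt\Big\rangle_{B_r(x_0)}\le Cr^2\eta'.$$
Let $I\subset I_0$ have length $r^2\ge\varepsilon$, and rescale $I\times B_r(x_0)$ parabolically to the unit cylinder. The parameter becomes $\varepsilon/r^2$, and the integral in Lemma 2 is at most $C\eta'$. Choose $\eta'=\eta/C$. Then
$$\min(\operatorname{Var}_I,\Pi_I)\le\sigma\ \text{ if }|I|\ge\varepsilon,\qquad \operatorname{Var}_I\le\sigma\ \text{ if }\varepsilon\le|I|\le2\varepsilon.$$

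We claim that $\operatorname{Var}_{I_0}\le3\sigma$. Suppose not; then $\Pi_{I_0}\le\sigma$. Every interval contains an interval of half its length on which $G$ has the same mean, as one sees by sliding the left half to the right half. We thus obtain $I_0\supset I_1\supset\cdots$ with $|I_k|=2^{-k}h$ and $\operatorname{Var}_{I_k}+\Pi_{I_k}>3\sigma$.

If $\Pi_{I_k}\le\sigma$, then $\Pi_{I_{k+1}}\le2\sigma$, so $\operatorname{Var}_{I_{k+1}}>\sigma$. Provided $|I_{k+1}|\ge\varepsilon$, this forces $\Pi_{I_{k+1}}\le\sigma$. By induction $\operatorname{Var}_{I_k}>\sigma$ for the $k$ with $\varepsilon\le|I_k|<2\varepsilon$. This contradiction proves the claim.

Let $\mathcal A_h$ denote averaging in time over the intervals of the partition. We have shown that
$$\limsup_n\|\chi(v_n)-\mathcal A_h\chi(v_n)\|_{L^2(Q)}^2\le3\sigma|Q|+C(h/\eta'+\sqrt h).$$
For fixed $h$, the sequence $\mathcal A_h\chi(v_n)$ is precompact by (3) and Rellich's theorem. Taking first $\sigma$ and then $h$ small finishes the proof. ∎

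Apply Proposition 3 to the countably many rigid nonresonant intervals with rational endpoints. For a.e. $(t,x)$, each corresponding $\chi$ is constant on $\operatorname{supp}\nu_{t,x}$. So none of these intervals lies in the convex hull of that support. By (H), every open interval that contains no resonant interval contains one of them.

This proves the first assertion of Theorem A(i). If there is no resonant interval, $\nu_{t,x}$ is a Dirac mass a.e., and the remaining assertions follow from (3). ∎

## 3. Solutions with prescribed phase fractions

Fix a regular interval $J$ and a decreasing branch $S_j$. Fix compact intervals $K\subset\operatorname{int}K'$ and $K'\subset J$, and put $I_i=S_i(K')$.

Choose $b_-$ in the gap between $I_{j-1}$ and $I_j$, and $b_+$ in the gap between $I_j$ and $I_{j+1}$. If $F$ is N-shaped, take the turning points.

### 3.1. Pinned trajectories

A *pin* is a pair $\ell=(\theta,b)$ of one of two kinds.

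* The *switching pins* are $(\theta,b_\pm)$ with $\theta\in[-1,T+1]$.
* Each branch has one *permanent pin*. Here $b$ is a fixed point of $I_i$, and $\theta=-1$ if $S_i$ is increasing, $\theta=T+1$ if it is decreasing.

For measurable $w:\mathbb R\to K$, let $U[w,\ell]$ solve
$$\varepsilon U_t=w-F(U),\qquad U(\theta)=b.$$
For permanent pins we solve only in the direction of $[0,T]$.

The interval $I_i$ is forward invariant for increasing branches and backward invariant for decreasing ones. In the two gaps adjacent to $I_j$, solutions move away from $I_j$ with speed at least $c/\varepsilon$. Hence a switching trajectory lies in $I_j$ for $t\le\theta-C\varepsilon$ and in $I_{j\pm1}$ for $t\ge\theta+C\varepsilon$.

Since $|F'|\ge c$ on each $I_i$, the linear equation for the difference of two trajectories contracts away from $\theta$, outside a window of length $O(\varepsilon)$. Therefore
$$
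|U[w,\ell](t)-U[\tilde w,\ell](t)|\le\frac C\varepsilon\Big|\int_\theta^te^{-c|t-s|/\varepsilon}|w-\tilde w|(s)\,ds\Big|. \tag{4}
$$
If $w\le\tilde w$, then $U[w,\ell]\le U[\tilde w,\ell]$ after $\theta$, and the reverse holds before $\theta$. By the monotonicity of $F$ on each $I_i$,
$$
w\le\tilde w\ \Longrightarrow\ F(U[w,\ell](t))\le F(U[\tilde w,\ell](t))\qquad\text{for }|t-\theta|\ge C\varepsilon. \tag{5}
$$
If $F$ is N-shaped, (5) holds for all $t$, because $b_\pm$ are the turning points.

A *schedule* is a smooth map $\lambda$ from $[-1,T+1]\times\overline\Omega$ to probability vectors such that
$$\rho_\pm:=\partial_t\lambda_{j\pm1}\ge0,\qquad \partial_t\lambda_i=0\quad\text{for }|i-j|>1.$$
It defines a probability measure $\pi_x$ on pins. The switching pins have densities $\rho_\pm(\theta,x)\,d\theta$. The permanent pin $(\theta,b)$ of branch $i$ has mass $\lambda_i(\theta,x)$. Put
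$$B(t,x,r)=\sum_i\lambda_i(t,x)S_i(r)+\kappa r.$$
Schedules and barriers given only near $[0,T]$ are extended by a smooth nondecreasing time change that is the identity near $[0,T]$ and has range in a small neighbourhood of it.

**Lemma 4.** *Let $w\in C^1(\mathbb R\times\overline\Omega;K)$. Uniformly on $\overline Q$, as $\varepsilon\to0$,*
$$\int F\big(U[w(\cdot,x),\ell](t)\big)\,d\pi_x(\ell)=w-\varepsilon\,\partial_t\sum_i\lambda_iS_i(w)+o(\varepsilon).$$

*Proof.* Suppose first that a trajectory stays in $I_i$ on $[t-\sqrt\varepsilon,t+\sqrt\varepsilon]$. Its derivative $Z=U_t$ satisfies $|Z|\le C/\varepsilon$ and $\varepsilon Z_t=w_t-F'(U)Z$. Integrating in the contracting direction gives $Z=O(1)$ on the middle half of this interval, so $F(U)=w+O(\varepsilon)$ there. Integrating again, and using the continuity of $F'$ and $w_t$, we get
$$
U(t)=S_i(w(t))+o(1),\qquad U_t(t)=\partial_tS_i(w(t))+o(1). \tag{6}
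$$
This applies to permanent pins, and to switching pins with $|t-\theta|\ge2\sqrt\varepsilon$.

For switching pins we have $U[w,(\theta+h,b)](t+h)=U[w(\cdot+h),(\theta,b)](t)$. So (4) gives $U_t+U_\theta=O(1)$. Integrating by parts in $\theta$ and using (6) at the endpoints,
$$\int_{|t-\theta|\le2\sqrt\varepsilon}U_t\,\rho_\pm\,d\theta=\rho_\pm(t,x)\,(S_{j\pm1}-S_j)(w)+o(1).$$
These two terms add up to $\sum(\partial_t\lambda_i)S_i(w)+o(1)$. By (6), the other pins contribute $\sum\lambda_i\partial_tS_i(w)+o(1)$. Since $F(U)=w-\varepsilon U_t$, the lemma follows. ∎

### 3.2. Exact solutions between barriers

**Proposition 5.** *There is $C_0=C_0(F,K,K')\ge0$, with $C_0=0$ for N-shaped $F$, such that the following holds. Let $\lambda$ be a schedule. Let $w^-<w^+$ belong to $C^1(\mathbb R\times\overline\Omega;K)$, with continuous second $x$-derivatives and zero normal derivatives. Suppose that on $\overline Q$*
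$$
\pm\big(\partial_t[B(t,x,w^\pm)]-\Delta w^\pm\big)>C_0\|\partial_t\lambda_j\|_\infty(w^+-w^-). \tag{7}
$$
*Then for all small $\varepsilon$, system* (1) *has a solution with $w^-\le v\le w^+$ and with $u$ in the convex hull of $F^{-1}(K')$.*

*Proof.* **Placing the pins.** Let $q=\lceil\varepsilon^{-2d-5}\rceil$ and tile $\mathbb R^d$ by cubes of side $1/q$. Cut each cube that lies in $\Omega$ at distance at least $1/q$ from $\partial\Omega$ into $q$ equal slabs.

The set of pins consists of two segments and finitely many points; order it linearly. Assign to the slabs of a cube $q$ equally spaced quantiles of $\pi_x$, where $x$ is the centre of the cube. The rest of $\mathbb R^d$ forms one more cell, which receives the permanent pin of branch $j$.

This defines a step function $\ell(x)$, equal to $\ell_k=(\theta_k,b_k)$ on the $k$-th cell. For $G$ Lipschitz in $(x,\theta)$,
$$
\Big|\int_\Omega G(x,\ell(x))\,dx-\int_\Omega\!\int G(x,\ell)\,d\pi_x\,dx\Big|\le\frac Cq\big(\|G\|_\infty+\operatorname{Lip}G\big). \tag{8}
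$$

Mollify the indicators of the cells at scale $q^{-3}$. This gives a smooth partition of unity $(\varphi_k)$, constant near $\partial\Omega$, with $\sum_k\|\varphi_k\|_{C^3}\le\varepsilon^{-C}$. It agrees with the indicators outside a set $\Omega'$ of measure $O(1/q)$.

**The fixed-point map.** Let $\mathcal C=\{v\in L^2(Q):w^-\le v\le w^+\}$. Extend each $v\in\mathcal C$ by $w^-$ for $t\notin[0,T]$. With $t_0=0$ for now, define $u$ by
$$
\varepsilon u_t=v-F(u),\qquad u(t_0,x)=\sum_k\varphi_k(x)\,U[v(\cdot,x),\ell_k](t_0). \tag{9}
$$
Then $u$ stays in the convex hull of $F^{-1}(K')$, and $u=U[v,\ell(x)]$ for $x\notin\Omega'$.

Put $\mathcal L=\varepsilon\kappa\partial_t+1-\varepsilon\Delta$. Let $z=\mathcal Tv$ solve $\mathcal Lz=F(u)$ with Neumann conditions and, if $\kappa=1$, with $z(0)=\frac12(w^-+w^+)(0)$. A fixed point of $\mathcal T$ solves (1).

For fixed $\varepsilon$, the map $\mathcal T$ is continuous in $L^2$ by (4) and Gronwall's inequality. Its range is precompact. For $\kappa=1$ this follows from the Aubin–Lions lemma. For $\kappa=0$ the range is bounded in $H^1(Q)$, since $u_t$ is bounded. By Schauder's theorem it remains to prove $\mathcal T\mathcal C\subset\mathcal C$. We show $z\le w^+$; the lower bound is symmetric.

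**Invariance.** By (4) and (5), for small $\varepsilon$,
$$F(U[v,\ell](t))\le f(t,x,\ell):=F(U[w^+,\ell](t))+\tfrac12C_0(w^+-w^-)(t,x)\,e^{-|t-\theta|/\varepsilon}$$
with a suitable $C_0$, which can be taken to be zero in the N-shaped case. The function $f$ is bounded. By (4) and the bound $U_t+U_\theta=O(1)$, it is $C/\varepsilon$-Lipschitz in $(x,\theta)$.

Let $\bar f=\int f\,d\pi_x$. Since $\rho_-+\rho_+=-\partial_t\lambda_j$, Lemma 4 and (7) give $\bar f\le\mathcal Lw^+-c\varepsilon$ for some $c>0$. Thus
$$\mathcal L(z-w^++c\varepsilon)\le\Xi:=f(t,x,\ell(x))-\bar f+C\mathbf 1_{\Omega'}.$$
If $\kappa=1$, we also have $z(0)\le w^+(0)-c\varepsilon$. The maximum principle gives
$$(z-w^++c\varepsilon)(t)\le\frac1\varepsilon\int e^{-s/\varepsilon}e^{s\Delta}\,\Xi(t-\kappa s)\,ds,$$
where the integral is over $(0,\infty)$ if $\kappa=0$ and over $(0,t)$ if $\kappa=1$.

The part $s\le\varepsilon^3$ contributes $O(\varepsilon^2)$. The Neumann heat kernel has $C^1$ norm at most $C(1+s^{-(d+1)/2})$. So for $s\ge\varepsilon^3$, (8) gives
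$$\|e^{s\Delta}\Xi\|_\infty\le Cq^{-1}\varepsilon^{-1-3(d+1)/2}\le C\varepsilon^2.$$
Hence $z\le w^+-c\varepsilon+C\varepsilon^2\le w^+$. ∎

**Lemma 6.** *In Proposition 5, suppose also that $F$ is N-shaped and that $\lambda_2=1$ for $t\le t_0$, where $0<t_0<T$. Then the construction works with this $t_0$ in* (9). *For every $v\in\mathcal C$ we have $b_-\le u\le b_+$ on $[0,t_0]$ and, uniformly in $v$,*
$$
S_2(w^+)-o(1)\le u\le S_2(w^-)+o(1)\qquad\text{on }[0,t_0/2]. \tag{10}
$$
*If $\kappa=1$ and $\pm w_t^\pm(0,\cdot)<0$ on $\overline\Omega$, the solution can be chosen with $v(0)=F(u(0))$.*

*Proof.* All pins used have $\theta_k\ge t_0$, and the only permanent one belongs to branch $2$. The interval $[b_-,b_+]$ is backward invariant, so it contains $u(t)$ for $t\le t_0$. The rest of the proof of Proposition 5 is unchanged.

Let $u^\pm$ solve the ODE with forcing $w^\pm$ and $u^\pm(t_0)=u(t_0)$. Then $u^+\le u\le u^-$ for $t\le t_0$, and $u^\pm\in I_2$ for $t\le t_0-C\varepsilon$. Now (6) gives (10). Under the last hypothesis it also gives, at $t=0$,
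$$F(u)\le F(u^+)=w^+-\varepsilon\big(S_2'(w^+)w_t^++o(1)\big)\le w^+-c\varepsilon.$$
Likewise $F(u)\ge w^-+c\varepsilon$ at $t=0$. We may therefore use $z(0)=F(u(0))$ in the definition of $\mathcal T$. ∎

### 3.3. Proof of Theorem A(ii)

Let $\sum p_iS_i(r)+\kappa r=m$ on $J$. Some decreasing branch $j$ has $p_j>0$. Put
$$A_-=S_j-S_{j-1},\qquad A_+=S_{j+1}-S_j,\qquad R=A_+/A_-.$$
Then $A_\pm>0$, $A_-'<0<A_+'$ and $R'>0$. By approximation we may assume that $R\circ g$ is smooth near $[0,T]$. Choose $K$ with $g([0,T])\subset\operatorname{int}K$.

Let $a_+(t)=\eta e^{Lt}$ and $a_-(t)=\eta e^{Lt}R(g(t))$. Take $L$ so large that both functions increase, and then $\eta>0$ so small that $a_-+a_+<p_j$. Define a schedule by
$$\lambda_{j\pm1}=p_{j\pm1}+a_\pm,\qquad \lambda_j=p_j-a_--a_+,\qquad \lambda_i=p_i\ \text{ otherwise}.$$
Then $B(t,r)=m+a_+A_+(r)-a_-A_-(r)$. Hence $B_r>0$ and $B(t,g(t))=m$.

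Define $w^\pm(t)$ by $B(t,w^\pm)=m\pm\sigma e^{Mt}$. As long as $\sigma e^{MT}$ is small, these are $C^1$ functions with values in $K$, and $w^+-w^-\le C\sigma e^{Mt}$ with $C$ independent of $\sigma$ and $M$. The left side of (7) equals $M\sigma e^{Mt}$. So (7) holds for a large $M$ and all small $\sigma$. Proposition 5, with $\sigma\to0$, proves (ii).

Finally, apply (ii) to $g_n(t)=r+c\sin(nt)$, with $r\in J$ and $c>0$ small, and take a diagonal sequence. It has no convergent subsequence in $L^2(Q)$. This completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

We use $A_\pm$ and $R$ with $j=2$, and put $\Sigma(r)=S_2(r)+\kappa r$. In both cases $\Sigma'<0$. In case (b), letting $r\to f_\pm$ in $S_1+S_2+S_3=3m$ shows that $b_-<m<b_+$.

Let $\beta=(1+\gamma)/2$ and
$$X=\{f\in C^{2+\beta}(\overline\Omega):\partial_nf=0\}.$$
This space embeds compactly in $\mathcal X$. In case (b), take $J_*$ so small that
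$$
\beta a_1<a_0,\qquad\text{where } a_0=\inf_{S_2(J_*)}|F'|,\quad a_1=\sup_{S_2(J_*)}|F'|. \tag{11}
$$
In case (a), (11) holds with $a_0=a_1=a$.

### Step 1. Reduction to density

For smooth $g:\mathbb R\to J_*$ and $n\in\mathbb N$, let $\mathcal O_{g,n}$ be the set of $u_0\in\mathcal B$ such that
$$\|v^\varepsilon[u_0]-g\|_{L^2((\tau,T)\times\Omega)}<1/n\quad\text{for some }\varepsilon<1/n.$$
It is open by continuous dependence. We will show that it is dense. Baire's theorem, applied to a countable $L^2$-dense family of such $g$, then proves the theorem. Its last assertion follows by taking oscillating $g$, as in §3.3.

Fix $g$ and a smooth $u_0\in\mathcal B$.

### Step 2. A target

Let $Y$ be the local solution of the forward parabolic Neumann problem
$$-\partial_s\Sigma(Y)=\Delta Y,\qquad Y(0)=F(u_0).$$
It is smooth for $s>0$ and continuous in $C^{2+\gamma}$ up to $s=0$ [L].

For small $t_0>0$ put $\tilde V(t)=Y(4t_0-t)$. Let $\omega$ be a smooth nonincreasing cutoff, equal to $1$ for $t\le2t_0$ and to $0$ for $t\ge3t_0$, with $|\omega'|\le C/t_0$. Set
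$$V=\omega\tilde V+(1-\omega)g+\omega_1(t)\psi(x),\qquad W=\Sigma(V(0))+\int_0^t\Delta V,$$
with the following choices.

* In case (a), let $\omega_1=0$, $t_1=3t_0$ and $m(x)=W(t_1,x)$.
* In case (b), let $t_1=\tau/2$ and $3t_0<\tau/4$. Modify $g$ before time $\tau$ so that $g=F(m)$ for $t\le t_1$. Fix $\omega_1\in C_c^\infty(\tau/4,\tau/2)$ with integral $1$. Let $\psi$ be the mean-zero Neumann solution of $\Delta\psi=m-W(3t_0)$. It exists because $\langle W\rangle_\Omega=m$.

In both cases $W_t=\Delta V$, and $W=\Sigma(V)$ for $t\le2t_0$. For $t\ge t_1$ we have $W=m$ and $V=g$. The values of $V$ lie in $J_*$, provided $\delta$ is small in case (b).

There is a smooth positive probability vector $p(x)$ with
$$
\Sigma(r)+p_3A_+(r)-p_1A_-(r)=m\qquad\text{for }f_-<r<f_+. \tag{12}
$$
In case (b), take $p_i=1/3$. In case (a), $m(x)=\Sigma(F(u_0(x)))+o(1)$ as $t_0\to0$, so
$$p_1=\frac{\Sigma(f_-)-m}{A_-(f_-)}>0,\qquad p_3=\frac{m-\Sigma(f_+)}{A_+(f_+)}>0.$$
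With these values the affine identity (12) holds at $f_\pm$, hence everywhere. Differentiating it gives $\sum p_iS_i'+\kappa=0$ with $p_2=1-p_1-p_3$, which forces $p_2>0$.

### Step 3. A schedule

Put
$$\mathfrak a(t)=\sup_x|\partial_t\log R(V)|,\qquad \mathfrak b(t)=\sup_x\frac{|\partial_t[(W-m)/A_-(V)]|}{p_3R(V)},\qquad L=1+\int_0^{t_1}\mathfrak a.$$
Both $L$ and $\sup_{[0,2t_0]}\mathfrak a$ stay bounded as $t_0\to0$, and $\mathfrak b=0$ after $t_1$.

In case (a), on $[0,t_1]$ we have $|W_t|\le C$, $|W-m|\le Ct_0$ and $|V_t|\le C/t_0$. Hence $\int_0^{t_1}\mathfrak b=O(t_0)$.

In case (b), the functions $\tilde V-F(m)$, $\tilde V_t$, $\Delta\tilde V$, $\psi$ and $\Delta\psi$ are all $O(\delta)$. Hence $\int_0^{t_1}(\mathfrak a+\mathfrak b)\le C\delta$, with $C$ independent of $u_0$, $g$ and small $t_0$.

So in both cases we may assume $e^L\int_0^{t_1}\mathfrak b<1$. We can then choose a smooth $k(t)\ge0$ such that:

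* $k=0$ for $t\le t_0$, and $k$ is nondecreasing on $[t_0,2t_0]$;
* $k\ge\mathfrak a+e^L\mathfrak b$ for $t\ge2t_0$;
* $\int_0^{t_1}k\le L$.

Put $\xi(t)=\exp(-\int_0^tk)$ and
$$\lambda_3=p_3(1-\xi),\qquad \lambda_1=p_1-p_3\xi R(V)-\frac{W-m}{A_-(V)},\qquad \lambda_2=1-\lambda_1-\lambda_3.$$

For $t\le2t_0$, (12) gives $\lambda_1=p_3(1-\xi)R(V)$. Since $1-\xi\le t_0k$ there,
$$\partial_t\lambda_1\ge p_3R(V)\,k\,(e^{-L}-t_0\mathfrak a)\ge0$$
for small $t_0$. For $t\ge2t_0$,
$$\partial_t\lambda_1\ge p_3R(V)(k\xi-\mathfrak a\xi-\mathfrak b)\ge0.$$
Thus $\lambda_1$ and $\lambda_3$ vanish for $t\le t_0$ and are nondecreasing. They are smaller than $p_1$ and $p_3$ after $t_1$, and therefore at all times. So $\lambda$, extended by $(0,1,0)$ to negative times, is a schedule.

By (12), $B=m+(p_1-\lambda_1)A_-(r)-(p_3-\lambda_3)A_+(r)$. Consequently
$$
B_r<0,\qquad B(t,x,V)=W,\qquad \partial_t[B(t,x,V)]=\Delta V. \tag{13}
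$$

### Step 4. Exact solutions near the target

Choose $K,K'\subset J_*$ with $V(\overline Q)\subset\operatorname{int}K$. For small $\sigma>0$ and $\alpha\in[-1,1]$, put
$$w^\pm=V+h^\pm,\qquad h^\pm(t)=\sigma(\alpha\pm1)e^{-Mt}\mp\tfrac\sigma2e^{M(t-2T)}.$$
On $[0,T]$ we have $h^-<h^+$ and $|h^\pm|\le2\sigma$. Also $\mp h_t^\pm$ is positive and at least $M|h^\pm|$. By (13),
$$\partial_t[B(t,x,w^\pm)]-\Delta w^\pm=B_r(t,x,w^\pm)\,h_t^\pm+O(|h^\pm|).$$
So (7), with $C_0=0$, holds for large $M$, uniformly in $\alpha$.

In case (a), take $\alpha=0$ and $M\sigma>\|V_t\|_\infty$. Lemma 6 gives solutions with $|v-V|\le2\sigma$, and with $v(0)=F(u(0))$ if $\kappa=1$.

In case (b) we also need $\langle u(0)\rangle_\Omega=m$ exactly. For this we include $\alpha$ in the fixed-point argument. The function $v-\sigma\alpha e^{-Mt}$ ranges over an order interval independent of $\alpha$. On the product of this interval with $[-1,1]$, apply Schauder's theorem to
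$$(v-\sigma\alpha e^{-Mt},\alpha)\mapsto\Big(\mathcal T_\alpha v-\sigma\alpha e^{-Mt},\ \operatorname{proj}_{[-1,1]}\big(\alpha+\langle u(0)\rangle_\Omega-m\big)\Big).$$
Here $\mathcal T_\alpha$ is the map of Proposition 5, whose estimates are uniform over this compact family of barriers.

Recall that $\langle S_2(V(0))\rangle_\Omega=m$. If $\alpha=1$, then $h^->0$, so (10) gives $\langle u(0)\rangle_\Omega<m$ for small $\varepsilon$. If $\alpha=-1$, the reverse inequality holds. A fixed point therefore has $|\alpha|<1$ and $\langle u(0)\rangle_\Omega=m$.

In both cases, (10) gives
$$
\|u(0)-S_2(V(0))\|_\infty\le C\sigma+o(1). \tag{14}
$$
It remains to improve this to closeness in $C^{2+\gamma}$.

### Step 5. Polynomial bounds

Write $P$ for any bound of the form $C\varepsilon^{-C}$, and put $\mathcal E(t)=e^{a_1(t-t_0)_+/\varepsilon}$. We claim that
$$
\sup_{0\le t\le t_0}\|u(t)\|_X\le P. \tag{15}
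$$

*First derivatives.* Since $\mathcal Lv=F(u)$ is bounded, $\|\nabla v(t)\|_\infty\le Pt^{-1/2}$ on $(0,T]$. For $t>T$, the extension of $v$ is independent of $x$. By (4), the trajectories $U_k=U[v,\ell_k]$ satisfy $|\nabla U_k|\le P$ on $[t_0,\theta_k]$. By (9), $\operatorname{Lip}u(t_0)\le P$.

The backward flow in $[b_-,b_+]$ is nonexpansive. The forward flow from time $s$ to time $t$ expands by at most $Ce^{a_1(t-s)/\varepsilon}$. In case (a) this is because $F'\ge-a$. In case (b) it is because each trajectory spends time $O(\varepsilon)$ outside $I_1\cup I_2\cup I_3$. Hence $\operatorname{Lip}u(t)\le P\mathcal E(t)$ on $[0,T]$.

*Regularity of $v$.* By interpolation with the uniform bound, $\|F(u(t))\|_{C^\beta}\le P\mathcal E(t)^\beta$. It follows that, for some $\vartheta<1$,
$$\|v(t)\|_X\le P\,t^{-\vartheta}\mathcal E(t)^\beta.$$
For $\kappa=0$ this is the elliptic Schauder estimate. For $\kappa=1$ use Duhamel's formula, the bound $\operatorname{Lip}v(0)\le P$, and the standard estimates [L]
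$$\|e^{t\Delta}f\|_X\le Ct^{-\vartheta}\|f\|_{W^{1,\infty}},\qquad \Big\|\int_0^te^{(t-s)\Delta}f(s)\,ds\Big\|_X\le C\sup_{s\le t}\|f(s)\|_{C^\beta}.$$

*Higher derivatives.* On $[t_0,\theta_k]$ the trajectory $U_k$ lies in $[b_-,b_+]$, where $F$ is smooth, and it lies in $I_2$ except for a time $O(\varepsilon)$. Differentiate its equation twice in $x$. First $Z=D^2U_k$, and then its $\beta$-Hölder difference quotients, satisfy equations of the form
$$\varepsilon Z_t=-F'(U_k)Z+O(P\mathcal E^\beta),\qquad Z(\theta_k)=0.$$
The backward propagator from $s$ to $t\le s$ is at most $Ce^{-a_0(s-t)/\varepsilon}$. By (11), $|Z|\le P\mathcal E^\beta$. Also $\partial_nU_k=0$, since it solves a homogeneous linear ODE with zero terminal value.

Thus $\|U_k(t_0)\|_X\le P$, and (9) gives $\|u(t_0)\|_X\le P$. The same backward estimate for $u$ on $[0,t_0]$ proves (15), because $t^{-\vartheta}$ is integrable.

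### Step 6. Uniform bounds

We show that, as $\varepsilon\to0$,
$$
u(0)=f_1+f_2,\qquad \|f_1\|_X\le C(t_0),\qquad \|f_2\|_{C^{2+\gamma}}\to0, \tag{16}
$$
with $C(t_0)$ independent of $\sigma$.

**Case (a).** On $[0,t_0]$ the system is linear. Let $y$ be the coefficient of $u$ along a Neumann eigenfunction with eigenvalue $\mu>0$, and put $\zeta=\varepsilon\mu$. In the variable $s=t/\varepsilon$,
$$\kappa y''+(1+\zeta-\kappa a)y'-a\zeta y=0.$$
Let $z_0=a\zeta/(1+\zeta)$. If $\kappa=0$, then $y(s)=y(0)e^{z_0s}$.

If $\kappa=1$, then $y'(0)=0$, because $v(0)=F(u(0))$. The characteristic roots $z_-<0<z_+$ have negative sum. Also $z_+>z_0$, since the characteristic polynomial equals $z_0(z_0-a)<0$ at $z_0$. Therefore
$$|y(s)|=|y(0)|\,\frac{|z_-|e^{z_+s}+z_+e^{z_-s}}{|z_-|+z_+}\ge\tfrac12|y(0)|e^{z_0s}.$$

For both values of $\kappa$,
$$|y(0)|\le2e^{-at_0\mu/(1+\varepsilon\mu)}|y(t_0/\varepsilon)|.$$
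Let $f_1$ be the part of $u(0)$ with eigenvalues $\mu\le1/\varepsilon$. It is bounded in the domain of every power of $\Delta$, hence in $X$. The remainder $f_2$ is $O(e^{-at_0/(2\varepsilon)})$ in $L^2$, and at most $P$ in $X$ by (15). Interpolation gives (16).

**Case (b).** Put $y=u-m$, $a=-F'(m)>0$ and $\Lambda=-\Delta(1-\varepsilon\Delta)^{-1}$. Write $F(u)=F(m)-ay+\mathcal N(y)$. Then $y_t=\Lambda(ay-\mathcal N(y))$, so
$$
y(t)=e^{-ar\Lambda}y(t+r)+\int_0^r\Lambda e^{-as\Lambda}\mathcal N(y(t+s))\,ds. \tag{17}
$$
Take $\sigma\le\delta$. By (10), $\|y\|_\infty\le C\delta$ on $[0,t_0/2]$. Since $\mathcal N(0)=\mathcal N'(0)=0$, the tame composition estimate in Hölder spaces gives $\|\mathcal N(y)\|_X\le C\delta\|y\|_X$ there.

We use two standard facts [L, Chapters 2–3; T, §1.14.5]. The Neumann Laplacian generates a bounded analytic semigroup on $C(\overline\Omega)$. With $G_\rho=\rho\Delta e^{\rho\Delta}$, for $l=2$ and $l=3$,
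$$\|f\|_X\simeq\|f\|_\infty+\sup_{0<\rho\le1}\rho^{-1-\beta/2}\|G_\rho^lf\|_\infty.$$

The identity
$$(z+\Lambda)^{-1}=\frac\varepsilon{1+\varepsilon z}+\frac1{(1+\varepsilon z)^2}\Big(\frac z{1+\varepsilon z}-\Delta\Big)^{-1}$$
shows that $\Lambda$ is sectorial uniformly in $\varepsilon$. Thus $\|\Lambda^le^{-s\Lambda}\|\le Cs^{-l}$ for $l=0,1,2$, in the operator norm of $C(\overline\Omega)$.

We have $G_\rho=-\Lambda\,\rho(1-\varepsilon\Delta)e^{\rho\Delta}$, where the factor after $\Lambda$ has norm at most $C(\rho+\varepsilon)$. Also $\|\Lambda G_\rho\|\le C\min(\varepsilon^{-1},\rho^{-1})$. Hence
$$\|G_\rho e^{-s\Lambda}\|\le C\frac{\rho+\varepsilon}s,\qquad \int_0^\infty\|G_\rho\Lambda e^{-s\Lambda}\|\,ds\le C\int_0^\infty\min\Big(\frac1{\rho+\varepsilon},\frac{\rho+\varepsilon}{s^2}\Big)ds\le C.$$

Apply $G_\rho^3$ to (17). In the first term, use the first of these estimates twice if $\rho\ge\varepsilon$, and once if $\rho<\varepsilon$. In the integral, use the second estimate. With $\Theta(t)=\sup_{[0,t]}\|y\|_X$, we obtain
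$$\Theta(t)\le Cr^{-2}+C(\varepsilon/r+\delta)\,\Theta(t+r)\qquad\text{for }t+r\le t_0/2,$$
where $C$ depends only on $F$, $\Omega$ and $\beta$. We require $C\delta\le1/4$.

Iterate with $r_l=t_0/(4l^2)$ for $1\le l\le\varepsilon^{-1/4}$. These numbers sum to less than $t_0/2$, and $C\varepsilon/r_l\le1/4$ for small $\varepsilon$. By (15),
$$\|y(0)\|_X\le Ct_0^{-2}\sum_{l\ge1}2^{-l}l^4+2^{-\lfloor\varepsilon^{-1/4}\rfloor}P.$$
The last term tends to zero. This proves (16) with $f_2=0$.

### Step 7. Conclusion

Let $\sigma\to0$, choosing $\varepsilon$ sufficiently small for each $\sigma$. By (14), (16) and the compactness of $X\subset\mathcal X$,
$$u(0)\to S_2(Y(4t_0))\ \text{ in }\mathcal X,\qquad v\to V\ \text{ uniformly}.$$
In case (b), each $u(0)$ has mean $m$.

As $t_0\to0$, we have $S_2(Y(4t_0))\to u_0$ in $\mathcal X$ and $V\to g$ in $L^2((\tau,T)\times\Omega)$. So $u_0$ lies in the closure of $\mathcal O_{g,n}$. Smooth functions are dense in $\mathcal B$, and Theorem B follows. ∎

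## 5. Consequences

**Proof of Corollary C.**

1. Degree one is immediate. In higher degree, continue a relation $\sum p_iS_i(r)+r=m$ analytically to infinity along a complex path that avoids the critical values of $F$. Every root of $F(s)=r$ is $O(|r|^{1/\deg F})=o(|r|)$, a contradiction.

2. Every branch satisfies $S_i'+1>0$, so no convex combination of these functions vanishes.

3. A resonant interval must lie in $(f_-,f_+)$. By analyticity, the relation $\sum p_iS_i'=0$ then holds on all of $(f_-,f_+)$. As $r\to f_+$, we have $|S_1'|\to\infty$ and $S_1'/S_2'\to-1$, while $S_3'$ stays bounded. Hence $p_1=p_2$. Letting $r\to f_-$ gives $p_2=p_3$. Now apply Theorems A and B(b). ∎

**Remark.** Theorem 3 of [S] asserts strong convergence if $S_1'\not\equiv S_3'$ and the Young measure of $u^\varepsilon$ gives no mass to $(b_-,b_+)$. Theorem B(a) shows that this statement needs correction.

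Take unequal outer slopes, and let $g_n$ alternate ever faster between $f_-$ and $f_+$. For one fixed datum, a diagonal sequence $v^{\varepsilon_n}$ generates $\frac12(\delta_{f_-}+\delta_{f_+})$. The Young measure of $u^{\varepsilon_n}$ is then carried by $F^{-1}\{f_-,f_+\}$, which does not meet $(b_-,b_+)$.

The gap is in the proof of [S, Lemma 4.1], where the density $g_i(f_+)$ is replaced by $g_i(\lambda_0)$ also when $\lambda_0=f_-$. Theorem 4 of [S] uses the same lemma but is true: it follows from Corollary C(2), without the hypothesis $S_1'\not\equiv S_3'$.
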